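\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[letterpaper]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[1]{\mathbf{#1}}
\newcommand{\vc}[1]{\vec{\mathbf{#1}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Kc}{K^{\mathrm{ch}}}
\newcommand{\Kp}{K^{\mathrm{par}}}
\newcommand{\Km}{K^{\mathrm{mar}}}
\newcommand{\Ka}{K^{\mathrm{all}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A classification of exchange axioms for voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
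\maketitle

\begin{abstract}
An \emph{exchange axiom} says that one group of ranked ballots can be replaced by another without affecting the outcome, even after candidates withdraw, split into slates, or enter late. Ding, Holliday, and Pacuit characterized margin-based voting rules by a two-voter axiom and asked which other invariance properties have such a foundation. We answer this question for exchange axioms, assuming Homogeneity and Block Invariance. Two-voter exchange axioms define exactly three nontrivial properties: dependence on the first-place counts used by Instant Runoff, dependence on certain parities, and their conjunction, which is dependence on margins. For every $n$, axioms with $n$ voters define only finitely many properties, however many candidates they mention. No exchange axiom goes beyond dependence on margins without making the rule constant. We also show that exchange axioms are exactly the multilinear identities of unital associative algebras. It follows that, for every rule in our class, the number of totals a precinct must report to allow for such changes to $m$ candidates is a polynomial in $m$, or $d^{m+o(m)}$ for an integer $d\ge2$, or $m!$. This number is $o(m^3)$ if and only if the rule is margin-based.
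\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

Most voting rules for ranked ballots disregard much of what the ballots say. The Borda Count and many Condorcet rules use only the margins between pairs of candidates. Instant Runoff Voting (IRV) uses only the number of voters who rank each candidate first within each subset of the candidates. Which restrictions of this kind follow from simple principles about treating voters equally?

\citet{DHP} gave such a principle for margins. Their axiom of Preferential Equality amounts to saying that nothing changes when one voter flips an adjacent pair $xy$ to $yx$ and another flips an adjacent pair $yx$ to $xy$. They closed by asking which other invariance properties can be axiomatized in a normatively transparent way, and suggested that the answer might locate the boundary between desirable and undesirable invariance. In this paper we study all axioms that declare two groups of ballots interchangeable, in a sense that is robust to changes in the list of candidates.

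Fix countably infinite sets of voters and candidates. A \emph{ranking} of a finite set $X$ of candidates is a linear order of $X$, written as a word from best to worst. A \emph{profile} on $X$ assigns a ranking of $X$ to each member of a nonempty finite set of voters, and $\pr P+\pr R$ is the union of profiles with disjoint sets of voters. A \emph{voting rule} is a function, with any kind of output, on the set of all profiles with at least two candidates. Throughout, we assume two background axioms that are also used by \citet{DHP}.

\begin{definition}
A voting rule is \emph{regular} if it satisfies \emph{Homogeneity} \citep{Smith}, meaning that replicating the whole electorate does not change the outcome, and \emph{Block Invariance}, meaning that adding one voter for each ranking does not change the outcome.
\end{definition}

\noindent Scoring rules, IRV, Coombs, Copeland, Minimax, Ranked Pairs, and Kemeny are all regular.

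\begin{definition}
An \emph{amendment} is a finite, possibly empty, sequence of the following operations, each applied to all rankings of the current set of candidates:
\begin{enumerate}
\item \emph{withdrawal}: delete a candidate $x$;
\item \emph{replacement}: replace $x$ by a fixed nonempty word, called a \emph{slate}, whose letters are distinct from each other and from the other candidates;
\item \emph{late entry}: put a new candidate at the bottom.
\end{enumerate}
An \emph{$n$-voter exchange} is a pair $(\pr A,\pr B)$ of $n$-voter profiles on the same candidates. A rule $F$ \emph{satisfies} the exchange if
\[F(\varphi\pr A+\pr R)=F(\varphi\pr B+\pr R)\]
for every amendment $\varphi$ and every profile $\pr R$ for which both sides are defined. A class of regular rules is an \emph{exchange property} if it consists of the regular rules satisfying some set of exchanges.
\end{definition}

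Any renaming of the candidates is an amendment. The reason for including amendments is that if two groups of voters make the same contribution to an election, they should continue to do so when all their ballots are altered in the same mechanical way. This is a substantive requirement. Plurality treats the ballots $abc$ and $acb$ alike, but it does not satisfy that exchange, since $a$ might withdraw.

Two exchanges will be central. Each is a single instance of the flip described above.
\begin{center}
\begin{tabular}{c@{\qquad\qquad}c}
Splicing & Triple Reversal\\[4pt]
$\begin{matrix}a&b\\b&a\\c&d\\d&c\end{matrix}\quad\longleftrightarrow\quad\begin{matrix}b&a\\a&b\\c&d\\d&c\end{matrix}$
&
$\begin{matrix}a&c\\b&b\\c&a\end{matrix}\quad\longleftrightarrow\quad\begin{matrix}b&c\\a&a\\c&b\end{matrix}$
\end{tabular}
\end{center}
Splicing lets two voters who have the same set of candidates on top trade the lower parts of their ballots. Triple Reversal, a relative of the Neutral Reversal axiom of \citet{Saari}, treats any two pairs of opposite rankings of three candidates alike. IRV satisfies Splicing but violates Triple Reversal. Suppose the other ballots are three copies of $abc$, three of $bac$, and four of $cba$. If we add $abc$ and $cba$, then $b$ is eliminated and $a$ wins. If we add $bac$ and $cab$, then $a$ is eliminated and $b$ wins.

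Fix an alphabetic order of all candidates. The \emph{sign} $\sgn(w)$ of a ranking $w$ is $1$ or $-1$ according as $w$ puts an even or odd number of pairs out of alphabetic order. We write $w|_Y$ for the restriction of $w$ to $Y$.

\begin{definition}
A rule is \emph{constant} if its outcome depends only on the set $X$ of candidates. It is \emph{margin-based}, \emph{choice-based}, or \emph{parity-based} if its outcome depends only on $X$ and, respectively:
\begin{enumerate}
\item the \emph{margins}: for $x,y\in X$, the number of voters ranking $x$ above $y$ minus the number ranking $y$ above $x$;
\item the \emph{first-place counts}: for $x\in Y\subseteq X$, the number of voters ranking $x$ first within $Y$;
\item the \emph{parity sums}: for $Y\subseteq X$, the sum $\sigma_Y$ of $\sgn(w|_Y)$ over the voters' rankings $w$.
\end{enumerate}
\end{definition}

Our first main theorem (Theorem~\ref{Two}) says that every set of two-voter exchanges is vacuous, or forces the rule to be constant, or is equivalent to one of these three properties. Our second (Theorem~\ref{Finite}) says that the list remains finite for any fixed number of voters. Among all exchange properties, being margin-based is the strongest one that lets the ballots matter at all (Corollary~\ref{Boundary}).

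Our third theorem concerns the information that a precinct must report, known as \emph{compilation complexity} \citep{CLMR,XC}. That literature gives bounds for particular rules with a fixed list of candidates. We require the report to remain adequate after an amendment. Theorem~\ref{Growth} then gives a trichotomy covering every regular rule, along with a characterization of margin-based rules that assumes no principle of equality. Table~\ref{Summary} collects the results.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
\textbf{result} & \textbf{subject} & \textbf{conclusion for regular rules}\\
\midrule
Corollary~\ref{Boundary} & all exchanges & only constancy is stronger than being margin-based\\
Theorem~\ref{Two} & two-voter exchanges & exactly three nontrivial properties\\
Theorem~\ref{Finite} & $n$-voter exchanges & finitely many properties for each $n$\\
Theorem~\ref{Growth} & precinct reports & size polynomial, $d^{m+o(m)}$ with $d$ an integer, or $m!$\\
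\bottomrule
\end{tabular}
\caption{Main results.}\label{Summary}
\end{table}

The idea behind the proofs is to read a ranking as a product of noncommuting variables. An exchange then becomes a \emph{polynomial identity}, and amendments become the rules for deriving one identity from another. Linear algebra and representation theory have long been applied to profiles with a fixed set of candidates (see \citealt{CO}). We know of no earlier use of polynomial identities for this purpose.

Sections~\ref{Ideals} and~\ref{TwoSec}, which set up this correspondence and treat two voters, are self-contained. Section~\ref{ManySec} treats any number of voters by combining two theorems of \citet{Kemer} with a localization lemma for identities having few terms. Section~\ref{Reports} treats precinct reports. The growth estimates there are known theorems of Regev, Kemer, and Giambruno and Zaicev, and our contribution is to show that they govern voting rules. Section~\ref{Conclusion} describes what remains open.

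\section{Characterization by ideals}\label{Ideals}

\subsection{Regularity}

Let $\V_X$ be the rational vector space with the rankings of $X$ as a basis. For $X=\varnothing$, the basis consists of the empty word. Let $\one\in\V_X$ be the sum of all rankings, and let $\vc P$ be the sum of the ballots in $\pr P$. A vector is \emph{balanced} if its coefficients sum to zero. Margins, first-place counts, and parity sums extend linearly to $\V_X$.

\begin{lemma}\label{Extend}
If $F$ is regular and $|X|\ge2$, there is a unique function $\tilde F$ on $\V_X$ such that $\tilde F(\vc P)=F(\pr P)$ and $\tilde F(\lambda p+\mu\one)=\tilde F(p)$ for all rational $\lambda>0$ and $\mu$.
\end{lemma}

\begin{proof}
We can replace a voter $i$ by a new voter $j$ with the same ranking: add a block of all rankings that includes $j$, and then remove that block with $i$ in place of $j$. Two profiles with the same vector can be turned in this way into one profile on new voters. Hence $F(\pr P)$ depends only on $\vc P$.

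Given $p$, choose integers $k,l\ge1$ such that $kp+l\one$ has positive integer coefficients, and let $\tilde F(p)$ be the outcome at that vector. For another choice $k',l'$, the vectors $k'(kp+l\one)$ and $k(k'p+l'\one)$ differ by an integer multiple of $\one$, so the outcome is the same. The stated properties and uniqueness follow.
\end{proof}

For $|X|\ge2$, let $N_X(F)$ be the set of balanced $v\in\V_X$ such that $\tilde F(p+v)=\tilde F(p)$ for all $p$. It is an additive group closed under positive rational scaling, so it is a subspace. For $|X|\le1$, let $N_X(F)=0$.

\subsection{Amendments}

Amendments also extend linearly. We write $v|_Y$ for the result of withdrawing all candidates outside $Y$. We multiply vectors on disjoint sets by concatenating words, and we put $[u,v]=uv-vu$.

\begin{definition}
An \emph{ideal} is a family $K=(K_X)$ of subspaces of balanced vectors, one for each finite $X$, that is closed under amendments. The smallest ideal containing a set $E$ of balanced vectors is $\gen E$.
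\end{definition}

\begin{lemma}\label{Top}
If $K$ is an ideal, $v\in K_X$, and $y\notin X$, then $vy$ and $yv$ belong to $K$.
\end{lemma}

\begin{proof}
For $vy$, use late entry. For each ranking $w$ of $X$, we have the telescoping sum
\[yw-wy=\sum_{x\in X}\big(w_{x\mapsto yx}-w_{x\mapsto xy}\big),\]
where subscripts indicate replacements. By linearity, $yv-vy\in K$.
\end{proof}

For regular $F$, let $K(F)$ consist of the balanced vectors all of whose amendments lie in $N(F)$. It is the largest ideal contained in $N(F)$.

\begin{lemma}\label{Satisfy}
A regular rule $F$ satisfies $(\pr A,\pr B)$ if and only if $\vc A-\vc B\in K(F)$.
\end{lemma}

\begin{proof}
The `if' direction is immediate. Suppose $F$ satisfies the exchange, and let $v$ be an amendment of $\vc A-\vc B$ with at least two candidates. By adding blocks, we get $\tilde F(p+v)=\tilde F(p)$ for all integral $p$. For arbitrary $p$, choose $k\ge1$ with $kp$ integral. Then $\tilde F(p+v)=\tilde F(kp+kv)=\tilde F(kp)=\tilde F(p)$.
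\end{proof}

We now identify an exchange with its vector $\vc A-\vc B$. Every balanced vector is a multiple of an exchange. By Lemma~\ref{Satisfy}, $F$ satisfies a set $E$ of exchanges if and only if $\gen E\subseteq K(F)$, or equivalently $\gen E\subseteq N(F)$.

Let $\Ka$ consist of all balanced vectors and $\Km$ of those whose margins are zero. Both are ideals, since each margin after an amendment is an old margin or, up to sign, the sum of the coefficients. As $\one$ has zero margins, Lemma~\ref{Extend} shows that a regular $F$ is margin-based if and only if $\Km\subseteq K(F)$. Likewise, it is constant if and only if $K(F)=\Ka$.

\begin{lemma}\label{Max}
Every ideal other than $\Ka$ is contained in $\Km$.
\end{lemma}

\begin{proof}
If a balanced $v$ has a nonzero margin between $a$ and $b$, then $v|_{\{a,b\}}$ is a nonzero multiple of $[a,b]$. By Lemma~\ref{Top} and renaming, $\gen v$ contains every difference of two rankings related by an adjacent flip. These differences span the balanced vectors.
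\end{proof}

\subsection{Proof of characterization}

A \emph{Condorcet method} outputs a nonempty set of candidates, and it outputs $\{x\}$ whenever $x$ has a positive margin over every other candidate. It is \emph{neutral} if it commutes with renaming.

\begin{theorem}\label{Realize}
The map $K\mapsto\{F\text{ regular}\mid K\subseteq K(F)\}$ is an inclusion-reversing bijection from ideals to exchange properties. Moreover, every ideal other than $\Ka$ equals $K(F)$ for some regular, neutral Condorcet method $F$.
\end{theorem}

\begin{proof}
The map is onto by Lemma~\ref{Satisfy}. Since $\Ka$ is the ideal of a constant rule, injectivity follows from the second assertion. So let $K\subseteq\Km$. Margins are well defined on $W_X=\V_X/(K_X+\Q\one)$, and the permutations of $X$ act on this space. We define $F$ as a function of the positive ray through the image of $\vc P$ in $W_X$, which makes it regular. For two candidates, use majority rule.

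For each $m\ge3$, fix $X$ of size $m$ and distinct $a,b\in X$. Differences of rankings related by an adjacent flip realize all antisymmetric matrices of margins by linear combination. Hence $\dim W_X\ge3$, the action on $W_X$ is faithful, and the open cone $U$ in which every candidate has some negative margin is nonempty.

Enumerate the nonzero vectors of $W_X$ as $v_1,v_2,\dots$. At stage $j$, choose $p_j$ such that $p_j$ and $q_j=p_j+v_j$ lie in $U$ and:
\begin{enumerate}
\item neither is fixed by a nonidentity permutation;
\item neither is parallel to the image, under any permutation, of an earlier $p_i$ or $q_i$;
\item $q_j$ is not parallel to $\pi p_j$ for any permutation $\pi$.
\end{enumerate}
These conditions remove finitely many proper algebraic subsets from a nonempty open set, so a rational choice exists. For condition 3, note that if $p+v_j$ were parallel to $\pi p$ for all $p$, then scaling $p$ toward zero would make every $\pi p$ parallel to $v_j$.

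Output $\{\pi a\}$ on the ray of $\pi p_j$ and $\{\pi b\}$ on the ray of $\pi q_j$, for all $j$ and $\pi$. This is consistent, since a permutation that fixes a ray fixes it pointwise. Elsewhere, output the Minimax winners. Extend to other sets of size $m$ by renaming. The result is a neutral Condorcet method, and no nonzero translation of $W_X$ preserves it. A balanced vector in $K_X+\Q\one$ lies in $K_X$, so $N_X(F)=K_X$ for all $X$. Therefore $K(F)=K$.
\end{proof}

Combining Lemmas~\ref{Satisfy} and~\ref{Max}, we obtain the following.

\begin{corollary}\label{Boundary}
A regular rule is margin-based if and only if it satisfies every exchange that is satisfied by some nonconstant regular rule.
\end{corollary}

In particular, neither ordinal margin invariance nor the C1 property of \citet{Fishburn77} is an exchange property. These are the two stronger invariance properties raised by \citet{DHP}. Copeland has both and Borda has neither, yet Borda satisfies every exchange that Copeland does.

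\section{Characterization for two voters}\label{TwoSec}

The vectors of Splicing and Triple Reversal are
\[s=[a,b][c,d]\qquad\text{and}\qquad r=[[a,b],c].\]
Let $\Kc$ consist of the balanced vectors whose first-place counts vanish, and let $\Kp$ consist of those whose parity sums vanish. Both are contained in $\Km$. We write $\overline Y$ for the alphabetic ranking of $Y$.

\subsection{Splicing}

The Splicing exchange is the standard example of two distributions of rankings with the same choice probabilities \citep{Fishburn98,Turansick}. The next lemma is known in other forms \citep{Malcev,SW}, and its proof uses the network flows of \citet{Fiorini}.

\begin{lemma}\label{Choice}
We have $\gen s=\Kc$. For $|X|=m\ge1$, the codimension of $\Kc_X$ in $\V_X$ is $2^{m-1}(m-2)+2$.
\end{lemma}

\begin{proof}
After any one of the three operations, each first-place count is an old first-place count, zero, or the sum of the coefficients. So $\Kc$ is an ideal. It contains $s$, since the first member of a set $Y$ is determined by the order of $a,b$ if $Y$ meets $\{a,b\}$, and by the order of $c,d$ otherwise.

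For the converse, work modulo $\gen s$. For any nonempty word $w$ in other letters,
\[[a,b]\,w\,[c,d]=[a,b][wc,d]-[a,b][w,d]\,c\equiv0.\]
Decomposing into adjacent flips, we get $(u-u')(v-v')\equiv0$ whenever $u,u'$ rank a set $S$ and $v,v'$ rank $X\setminus S$. For $x\notin S$, put
\[e(S,x)=\big(\overline S\,x-\overline{S\cup\{x\}}\big)\,\overline{X\setminus(S\cup\{x\})}.\]
Given a ranking $w=x_1\cdots x_m$, let $S_i=\{x_1,\dots,x_i\}$ and $z_i=\overline{S_i}\,x_{i+1}\cdots x_m$. Then $z_{i-1}-z_i\equiv e(S_{i-1},x_i)$, so $w\equiv\overline X+\sum_i e(S_{i-1},x_i)$. Thus every balanced $v$ satisfies
\[v\equiv\sum_{S,x}b_{S,x}(v)\,e(S,x),\]
where $b_{S,x}(v)$ is the total coefficient of the rankings in which the set of candidates above $x$ is exactly $S$. The first-place count of $x$ in $Y$ is $\sum_{S\subseteq X\setminus Y}b_{S,x}(v)$. By M\"obius inversion, all first-place counts vanish if and only if all $b_{S,x}(v)$ vanish. Hence $\Kc\subseteq\gen s$.

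The numbers $b_{S,x}(v)$ form a flow from $\varnothing$ to $X$ in the lattice of subsets of $X$. Rankings correspond to paths, and paths span all flows. There are $m2^{m-1}$ edges and $2^m-2$ independent conservation equations, which gives the codimension.
\end{proof}

\subsection{Triple Reversal}

The first part of the next lemma is a form of the description of the identities of the Grassmann algebra by \citet{KR}.

\begin{lemma}\label{Parity}
We have $\gen r=\Kp$ and $\gen{r,s}=\Km$. For $m\ge1$ candidates, the codimensions are $2^{m-1}$ and $1+\binom m2$, respectively.
\end{lemma}

\begin{proof}
After any one of the three operations, each parity sum is an old parity sum up to sign. In the case of replacing $x$, the old sum is the one that includes or omits $x$ according as the new set contains an odd or even number of members of the slate. So $\Kp$ is an ideal. It contains $r$, since opposite rankings of two or three candidates have opposite signs.

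Modulo $\gen r$, each commutator $[a,b]$ commutes with all words in other letters. Therefore
\[0\equiv[[ab,c],d]=\big[\,a[b,c]+[a,c]b,\ d\,\big]\equiv[a,d][b,c]+[a,c][b,d].\]
Together with $[a,b]=-[b,a]$, this shows that a product of commutators changes sign when any two of its letters are interchanged. For $Y\subseteq X$ of even size, with $\overline Y=y_1\cdots y_{2k}$, put
\[g_Y=\overline{X\setminus Y}\,[y_1,y_2]\cdots[y_{2k-1},y_{2k}].\]
Sort a word by adjacent flips. Each flip leaves a term with a commutator, which we move to the right, and a shorter word, which we sort in turn. Thus the $g_Y$ span $\V_X$ modulo $\gen r$.

Now $\sigma_Z(g_Y)=0$ unless $Y\subseteq Z$, and $\sigma_Y(g_Y)=2^{|Y|/2}$. So a nontrivial combination of the $g_Y$ has a nonzero parity sum at any minimal $Y$ with a nonzero coefficient. It follows that $\gen r=\Kp$ and that the $2^{m-1}$ vectors $g_Y$ form a basis of the quotient.

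Modulo $\gen{r,s}\subseteq\Km$, only the $g_Y$ with $|Y|\le2$ remain. Since $\sigma_\varnothing$ is the sum of the coefficients and the $\sigma_Y$ with $|Y|=2$ are margins, the same argument gives the claims about $\Km$.
\end{proof}

\subsection{Proof of characterization}

\begin{theorem}\label{Two}
For regular rules, every set of two-voter exchanges is equivalent to exactly one of the following:
\begin{enumerate}
\item no restriction;
\item being choice-based, which is equivalent to Splicing;
\item being parity-based, which is equivalent to Triple Reversal;
\item being margin-based, which is equivalent to Splicing together with Triple Reversal;
\item being constant.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{Choice} and~\ref{Parity}, the five conditions correspond to the ideals $0$, $\Kc$, $\Kp$, $\Km$, and $\Ka$. For four candidates, their codimensions are $24$, $18$, $8$, $7$, and $1$. So the conditions are distinct by Theorem~\ref{Realize}. The list of ideals is closed under sums, so it suffices to show that it contains $\gen f$ for each
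\[f=u+v-u'-v',\]
where $u,v,u',v'$ are rankings of $X$. By Lemma~\ref{Max}, we may assume $0\ne f\in\Km$.

Color a pair of candidates \emph{red} if $u$ and $u'$ order it differently, and \emph{blue} if $u$ and $v'$ do. Since the margins of $f$ vanish, no pair has both colors, and the colored pairs are exactly those on which $u$ and $v$ differ. Thus $v$ differs from $v'$ exactly on the red pairs and from $u'$ exactly on the blue pairs. It follows that $f|_Y\ne0$ if and only if $Y$ contains pairs of both colors. In particular, both colors occur.

Case 1: no candidate belongs to both a red pair and a blue pair. Take a candidate $x$. If $x$ is in no red pair, the set above $x$ is the same in $u$ and $u'$, and also the same in $v$ and $v'$. If $x$ is in no blue pair, this holds with $u'$ and $v'$ interchanged. So all $b_{S,x}(f)$ vanish, and $f\in\Kc$.

Let $Y$ be the union of a red pair and a blue pair. These pairs are disjoint, and by the assumption of this case no other pair in $Y$ is colored. Two rankings that differ on just one pair have that pair adjacent, so both pairs are adjacent in $u|_Y$. Hence $f|_Y$ is a renaming of $s$, and $\gen f=\Kc$.

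Case 2: some three-element set $T$ contains pairs of both colors. For $x\in T$, let $\rho_x$ be the sum of the two rankings of $T$ with $x$ in the middle. The space $\Km_T=\Kp_T$ has dimension two and is spanned by the differences of the $\rho_x$. Since $f|_T\ne0$, we can write $f|_T=\sum_x\alpha_x\rho_x$ with $\alpha_a\ne\alpha_b$ for some $a,b$. Subtracting the image of $f|_T$ under the transposition of $a$ and $b$ gives a nonzero multiple of $\rho_b-\rho_a=r$. So $\Kp\subseteq\gen f$. If $f\in\Kp$, we are done.

Suppose $f\notin\Kp$. If $Y$ contains $R(Y)$ red pairs and $B(Y)$ blue pairs, then
\[\sigma_Y(f)=\sgn(u|_Y)\big(1-(-1)^{R(Y)}\big)\big(1-(-1)^{B(Y)}\big).\]
Thus $\sigma_Y(f)\ne0$ if and only if $R(Y)B(Y)$ is odd. Let $n(Z)$ count the ways to write $Z$ as the union of a red pair and a blue pair, so that
\[R(Y)B(Y)=\sum_{Z\subseteq Y}n(Z).\]
Some $n(Z)$ must be odd. For a minimal such $Z$, we have $|Z|\le4$ and $\sigma_Z(f)\ne0$. Since $\Km$ and $\Kp$ agree on sets of size at most three, $|Z|=4$. But $\Kp_Z$ has codimension one in $\Km_Z$, so $\Km_Z=\Kp_Z+\Q f|_Z$. Hence $\gen f$ contains $s$ as well as $r$, and $\gen f=\Km$.
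\end{proof}

\section{Characterization for any number of voters}\label{ManySec}

The proof of Theorem~\ref{Two} shows that a two-voter exchange is equivalent to its restrictions to at most four candidates. We now show that any bound on the number of voters yields a bound on the number of candidates.

\subsection{Polynomial identities}

Let $\mathcal F$ be the algebra of polynomials with rational coefficients whose noncommuting variables are the candidates. Then $\V_X$ is the space of multilinear polynomials in the variables $X$. A \emph{T-ideal} is a two-sided ideal of $\mathcal F$ that is closed under substituting polynomials for variables. An \emph{identity} of an algebra is a polynomial that vanishes under every substitution of elements of that algebra. The identities of a nonzero unital algebra form a proper T-ideal.

\begin{lemma}\label{Dictionary}
The ideals of Section~\ref{Ideals} are exactly the families $(I\cap\V_X)_X$, where $I$ is a proper T-ideal. Given $K$, we may take $I$ to be the T-ideal generated by $K$.
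\end{lemma}

\begin{proof}
Withdrawal substitutes $1$ for a variable, replacement substitutes a word, and late entry multiplies by a variable. Substituting $1$ for all variables shows that the members of a proper T-ideal are balanced. So each such family is an ideal.

Conversely, by multilinearity, the T-ideal generated by $K$ is spanned by the polynomials $u\,f(w_1,\dots,w_k)\,v$, where $f\in K$ and $u,v,w_1,\dots,w_k$ are possibly empty words. Each of these is homogeneous in every variable. Those lying in $\V_X$ belong to $K_X$, by closure under amendments and Lemma~\ref{Top}.
\end{proof}

Let $G=G_0\oplus G_1$ be the Grassmann algebra on countably many anticommuting generators, split into its even and odd parts. For a $\mathbb Z/2$-graded algebra $B=B_0\oplus B_1$, put $G(B)=(G_0\otimes B_0)\oplus(G_1\otimes B_1)$. We use the following without proof; see also \citet{GZbook}.

\begin{theorem}[\citealt{Kemer}]\label{KemerThm}
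Let $I$ be a nonzero proper T-ideal.
\begin{enumerate}
\item $I$ is finitely generated as a T-ideal.
\item There is a finite-dimensional $\mathbb Z/2$-graded algebra $B$ over a field $L\supseteq\Q$ such that $I$ is the set of identities of $G(B)$ with rational coefficients.
\end{enumerate}
\end{theorem}

\subsection{Localization}

Fix a field $L$ and sets $O\subseteq X$. Let $\Lambda_X$ be the $L$-algebra generated by elements $\xi_x$ for $x\in X$, where $\xi_x^2=0$, the generators indexed by $O$ anticommute with each other, and all other pairs commute. The alphabetically ordered products $\xi_Y$, for $Y\subseteq X$, form a basis.

A \emph{$(d,e)$-product} along a ranking $x_1\cdots x_m$ of $X$ is an element of $\Lambda_X$ of the form
\[\alpha\,(\mathrm{Id}+\xi_{x_1}M_1)\,C_1\cdots(\mathrm{Id}+\xi_{x_m}M_m)\,C_m\,\beta,\]
where $\alpha$ is a row vector, $\beta$ is a column vector, the $M_j$ and $C_j$ are $d\times d$ matrices over $L$, and at most $e$ of the $C_j$ differ from $\mathrm{Id}$. Define
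\[g(0,d,e)=0,\qquad g(t,d,e)=(e+1)d+g\big(t-1,\ d(d+1),\ e+(e+1)d\big).\]

The next proof removes one summand at a time using a linear dependence among its prefixes. This idea is adapted from work of \citet{GKST} on sums of branching programs.

\begin{lemma}\label{Products}
Suppose a nonzero scalar multiple of $\xi_X$ is a sum of $t$ elements, each a $(d,e)$-product along some ranking of $X$. Then $|X|\le g(t,d,e)$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being vacuous. We may assume $|X|>(e+1)d$. Write the first summand as above, and put $\alpha_j=\alpha M_1C_1\cdots M_jC_j$, with $\alpha_0=\alpha$. For some $p\in\{0,d,\dots,ed\}$, we have $C_{p+1}=\dots=C_{p+d}=\mathrm{Id}$. The $d+1$ vectors $\alpha_p,\dots,\alpha_{p+d}$ are linearly dependent, so
\[\alpha_k=\sum_{p\le j<k}\gamma_j\alpha_j\]
for some $k$ with $p\le k\le p+d$ and some scalars $\gamma_j$.

Let $Z=\{x_1,\dots,x_k\}$. Expand $H\in\Lambda_X$ in the monomials on $Z$, with coefficients from $\Lambda_{X\setminus Z}$ on the right, and let $D_jH$ be the coefficient of $\xi_{x_1}\cdots\xi_{x_j}$. Put
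\[D=D_k-\sum_{p\le j<k}\gamma_jD_j.\]
Then $D\xi_X=\pm\xi_{X\setminus Z}$. For $p\le j\le k$, the map $D_j$ sends the first summand to
\[\alpha_j\,(\mathrm{Id}+\xi_{x_{k+1}}M_{k+1})\,C_{k+1}\cdots(\mathrm{Id}+\xi_{x_m}M_m)\,C_m\,\beta.\]
So $D$ sends the first summand to zero.

Consider any other summand. Applying $D_j$ replaces the factor of each of $x_1,\dots,x_j$ by its coefficient matrix, and replaces the factor of each other member of $Z$ by $\mathrm{Id}$. Moving the extracted generators to the left multiplies each remaining generator by a fixed sign, which we absorb into its matrix, and contributes one overall sign. The result is a product along the restricted ranking. Its nonidentity constant factors occur in a set of at most $e+k$ positions that does not depend on $j$.

Using block diagonal matrices, we can write a linear combination of at most $d+1$ such products as a single $\big(d(d+1),\,e+(e+1)d\big)$-product. Thus a nonzero multiple of $\xi_{X\setminus Z}$ is a sum of $t-1$ products with these parameters. Since $k\le(e+1)d$, the inductive hypothesis completes the proof.
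\end{proof}

\begin{lemma}[Localization]\label{Local}
For every ideal $K$ and every $t$, there is an $\ell$ with the following property. If a balanced vector $f$ involves at most $t$ rankings and $f|_Y\in K$ whenever $|Y|\le\ell$, then $f\in K$.
\end{lemma}

\begin{proof}
If $K=0$, take $\ell=2t$. Indeed, given $f\ne0$, choose a ranking with nonzero coefficient and, for each other such ranking, a pair on which the two differ. The restriction of $f$ to the union of these pairs is nonzero.

Now let $K\ne0$. Choose $B$ for the T-ideal generated by $K$, as in Theorem~\ref{KemerThm}, and embed $B$ in the $d\times d$ matrices over $L$ for some $d$. We claim that $\ell=g(t,d,0)$ works. By passing to a minimal restriction outside $K$, it suffices to prove the following: if $f=\sum_{i=1}^tc_iw_i\in\V_X$ is balanced, $f\notin K$, and all proper restrictions of $f$ lie in $K$, then $|X|\le\ell$.

Since $f$ is multilinear and is not an identity of $G(B)$, it is nonzero under some substitution $x\mapsto a_x\otimes b_x$, where $a_x\in G$ and $b_x\in B$ are homogeneous of the same parity. Let $O$ be the set of $x$ for which this parity is odd. Write $b(w)$ for the product of the matrices $b_x$ in the order $w$, and put
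\[h(Y)=\sum_i c_i\,\sgn(w_i|_{Y\cap O})\,b(w_i|_Y).\]
For nonempty $Y$ and any $a_x$ of the given parities, the value of $f|_Y$ is $a_Y\otimes h(Y)$, where $a_Y$ is the alphabetic product of the $a_x$ for $x\in Y$. Hence $h(X)\ne0$. We can also choose the $a_x$ to be monomials in disjoint sets of generators, so that $a_Y\ne0$. Since the proper restrictions of $f$ are identities, $h(Y)=0$ for all nonempty $Y\subsetneq X$. Finally, $h(\varnothing)=0$ because $f$ is balanced.

Choose $\alpha$ and $\beta$ with $\alpha h(X)\beta\ne0$. Taking the $i$th product below in the order $w_i$, we have
\[\sum_i c_i\,\alpha\prod_x(\mathrm{Id}+\xi_xb_x)\,\beta=\sum_{Y\subseteq X}\big(\alpha h(Y)\beta\big)\,\xi_Y=\big(\alpha h(X)\beta\big)\,\xi_X.\]
Lemma~\ref{Products} now gives $|X|\le g(t,d,0)$.
\end{proof}

\subsection{Proof of characterization}

\begin{theorem}\label{Finite}$\,$
\begin{enumerate}
\item Every exchange property is defined by finitely many exchanges.
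\item For every $n$, there is an $m(n)$ such that, for regular rules, every $n$-voter exchange is equivalent to the set of its restrictions to at most $m(n)$ candidates.
\item For every $n$, only finitely many properties are defined by sets of $n$-voter exchanges.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{KemerThm}, the T-ideal generated by an ideal $K$ is generated by a finite subset $E$ of $K$. By Lemma~\ref{Dictionary}, $K=\gen E$. Clearing denominators gives part 1.

For an $n$-voter exchange $f$, let $R_j(f)$ be the set of all renamings of restrictions of $f$ that use only the first $j$ candidates in a fixed enumeration. Its members are integral vectors whose coefficients have absolute values summing to at most $2n$. So for fixed $j$ there are only finitely many possible sets $R_j(f)$. Thus part 3 follows from part 2.

Suppose part 2 fails. Then for every $j$ there is an $n$-voter exchange $f_j\notin\gen{R_j(f_j)}$. By diagonalization, pass to a subsequence along which, for each $i$, the set $R_i(f_j)$ is eventually equal to a fixed set $R_i$. The $R_i$ increase with $i$. By part 1, the ideal $K=\gen{\bigcup_iR_i}$ equals $\gen{R_k}$ for some $k$.

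Let $\ell$ be given by Lemma~\ref{Local} for $K$ and $t=2n$. For large $j$ in the subsequence, $R_\ell(f_j)=R_\ell\subseteq K$, so $f_j\in K$. But for large $j$ we also have
\[K=\gen{R_k(f_j)}\subseteq\gen{R_j(f_j)},\]
contradicting the choice of $f_j$.
\end{proof}

\section{Characterization by the size of precinct reports}\label{Reports}

\subsection{Summability}

Suppose that a precinct reports the number of ballots cast, together with a summary of them. The report must determine the outcome of $F$ whatever amendment is later made and whatever ballots are cast elsewhere. Two profiles of the same size can then receive the same report if and only if $F$ satisfies the exchange between them.

\begin{definition}
For regular $F$, let $c_m(F)=\dim\big(\V_X/K(F)_X\big)$, where $|X|=m$.
\end{definition}

\begin{lemma}
An adequate report can consist of $c_m(F)$ integer totals that add across precincts, counting the number of ballots as one of them. For fixed $m$, the least number of distinct reports needed for $n$ ballots, under any encoding, is $\Theta(n^{c_m(F)-1})$.
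\end{lemma}

\begin{proof}
Let $c=c_m(F)$. Take a basis of the linear functionals vanishing on $K(F)_X$, with integer coefficients, that includes the sum of the coefficients. By Lemma~\ref{Satisfy}, their values form an adequate report, and they take $O(n^{c-1})$ joint values. Conversely, choose $c$ rankings that are independent modulo $K(F)_X$. The $\binom{n+c-1}{c-1}$ ways to divide $n$ voters among them require distinct reports.
\end{proof}

The following is the usual relation between codimensions and proper codimensions of a unital algebra (see \citealt{Drensky}).

\begin{lemma}\label{Binomial}
For regular $F$, there are nonnegative integers $\gamma_j$ such that $c_m(F)=\sum_j\gamma_j\binom mj$ for all $m$, with $\gamma_0=1$ and $\gamma_1=0$. If $\gamma_j=0$ for all $j>k$, then a vector belongs to $K(F)$ whenever all its restrictions to at most $k$ candidates do.
\end{lemma}

\begin{proof}
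Amendments act on the quotients $A_X=\V_X/K(F)_X$. Let $\Gamma_Y\subseteq A_Y$ consist of the elements whose proper restrictions all vanish, and let $\gamma_j=\dim\Gamma_Y$ for $|Y|=j$. Then $\gamma_0=1$ and $\gamma_1=0$.

Let $A_X^j$ consist of the elements of $A_X$ whose restrictions to fewer than $j$ candidates vanish. Restriction gives a map
\[A_X^j\longrightarrow\bigoplus_{Y\subseteq X,\ |Y|=j}\Gamma_Y\]
with kernel $A_X^{j+1}$. This map is onto: extending $v\in\Gamma_Y$ to $X$ by late entry gives an element that restricts to $v$ on $Y$ and to zero on every set not containing $Y$. Both claims follow, since $A_X^0=A_X$ and $A_X^{|X|+1}=0$.
\end{proof}

\subsection{Proof of characterization}

We use the following known results, all of which are presented in \citealt{GZbook}. Write $UT_d$ for the algebra of upper triangular $d\times d$ rational matrices.

\begin{theorem}\label{Known}
Let $I$ be a nonzero proper T-ideal, and let $c_m=\dim\big(\V_X/(I\cap\V_X)\big)$ for $|X|=m$.
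\begin{enumerate}
\item \citep{Regev,GZ} The limit of $c_m^{1/m}$ exists and is an integer. For the identities of $UT_d$, it is $d$.
\item (Kemer) The sequence $c_m$ is polynomially bounded unless $I$ is contained in the T-ideal of identities of $UT_2$ or in that of $G$.
\item \citep{Malcev,KR} These two T-ideals are generated by $s$ and by $r$, respectively.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Growth}
For every regular voting rule $F$, exactly one of the following holds.
\begin{enumerate}
\item $c_m(F)$ is a polynomial in $m$. If its degree is $k$, then $F$ depends only on how many voters give each ranking to each set of at most $k$ candidates.
\item $c_m(F)=d^{m+o(m)}$ for an integer $d\ge2$. In this case, either every adequate report determines all first-place counts, or every adequate report determines all parity sums. In particular, $c_m(F)\ge2^{m-1}$.
\item $c_m(F)=m!$ for all $m$.
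\end{enumerate}
Moreover, $F$ is margin-based if and only if $c_m(F)=o(m^3)$. Every degree $k\ge2$ in case 1, every $d\ge2$ in case 2, and case 3 are realized by regular, neutral Condorcet methods.
\end{theorem}

\begin{proof}
If $K(F)=0$, we are in case 3. If $c_m(F)$ is polynomially bounded, only finitely many $\gamma_j$ in Lemma~\ref{Binomial} are nonzero, and we are in case 1. Otherwise, Lemma~\ref{Dictionary} and Theorem~\ref{Known} show that $c_m(F)^{1/m}$ tends to an integer and that $K(F)\subseteq\gen s$ or $K(F)\subseteq\gen r$. Lemmas~\ref{Choice} and~\ref{Parity} then give case 2.

If $F$ is margin-based, then $c_m(F)\le1+\binom m2$. Conversely, if $c_m(F)=o(m^3)$, then $\gamma_j=0$ for $j\ge3$. Every vector in $\Km$ restricts to zero on all sets of size at most two, so $\Km\subseteq K(F)$ by Lemma~\ref{Binomial}.

For the last assertion, we apply Theorem~\ref{Realize}. The zero ideal gives case 3, and the multilinear identities of $UT_d$ give case 2. For case 1, take the vectors whose restrictions to at most $k$ candidates vanish. They form an ideal, since a restriction of an amended ranking to $k$ candidates is determined by a restriction of the original to at most $k$ candidates. For this ideal, $\gamma_j=0$ for $j>k$. Also $\gamma_k>0$, because the iterated commutator $[\cdots[[x_1,x_2],x_3],\dots,x_k]$ is nonzero and vanishes under every withdrawal.
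\end{proof}

\begin{example}
Borda and the other nonconstant, regular, margin-based rules have $c_m=1+\binom m2$, by Lemma~\ref{Max}. Plurality has $c_m=2^{m-1}(m-2)+2$. Indeed, it is choice-based, and if a balanced $v$ has a nonzero first-place count in $Y$, then adding $v|_Y$ to the zero vector breaks the tie among all candidates. The rule that outputs the most frequently submitted rankings has $c_m=m!$, since adding any nonzero balanced vector to zero breaks the tie among all rankings.
\end{example}

Since there are infinitely many exchange properties, Theorem~\ref{Finite} also shows that no fixed number of voters suffices to axiomatize them all.

\section{Conclusion}\label{Conclusion}

Among regular rules, dependence on margins is singled out in three ways. It is the conjunction of the only two other nontrivial properties that two-voter exchanges can express. It is the strongest exchange property short of constancy. And it is exactly the condition under which precinct reports of subcubic size survive amendments.

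These results have limits. They concern linear ballots, regular rules, and axioms that persist under amendments. For regular rules, being head-to-head and being margin-based coincide, so we have not answered the question of \citet{DHP} about characterizing head-to-head rules without background axioms. Corollary~\ref{Boundary} rules out exchange axioms for ordinal margin invariance and C1, but not axioms of other forms. Finally, the proof of Theorem~\ref{Finite} gives no explicit bound on $m(n)$. It would be useful to have such a bound, and in particular to know the full list of properties for three voters.

\end{document}
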